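# Counting twists: a short proof of the classification of odd-dimensional modular categories of rank at most 73

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czenky, Gvozdjak and Plavnik partially classified the odd-dimensional modular categories of rank at most 73, using computer searches and a long case analysis. We give a short proof by hand of a stronger theorem, with the known necessary correction in rank 17. The main new tool is a lower bound on the number of distinct twists in a perfect category.

## 1. Introduction

A modular fusion category $\mathcal C$ is *odd* if its Frobenius–Perron dimension is an odd integer. Let $G(\mathcal C)$ be its group of invertible objects. The category is *pointed* if all its simple objects are invertible, and *perfect* if $G(\mathcal C)$ is trivial.

We write $\mathcal Z(\mathrm{Vec}_\Gamma^\omega)=\operatorname{Rep}D^\omega(\Gamma)$ for a twisted double. All semidirect products are nonabelian. For an abelian group $H$ of order $e^2$, the fusion ring $R_{p,H}$ of [JL] has basis $H\sqcup\{M_i:0\ne i\in\mathbb Z_p\}$ and rules
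$$bM_i=M_ib=M_i\ \ (b\in H),\qquad M_iM_{-i}=\sum_{b\in H}b,\qquad M_iM_j=eM_{i+j}\ \ (i+j\neq0).$$

**Theorem 1.** *Let $\mathcal C$ be a non-pointed odd modular category of rank $r\le73$, and let $g=|G(\mathcal C)|$. Either $\mathcal C$ is perfect and $r\ge27$, or $r$ occurs in the following table and the corresponding conclusion holds. Here $\omega$ denotes some 3-cocycle.*

| $r$ | Conclusion |
|---|---|
| 17 | $g=3$; there are 8 simple objects of dimension 3 and 6 of dimension 5 |
| 25 | $\mathcal C\simeq\mathcal Z(\mathrm{Vec}^\omega_{\mathbb Z_7\rtimes\mathbb Z_3})$ |
| 33, 69 | $g=3$ |
| 35 | $g=9$, the other 26 simple objects have dimension 3, and $\mathcal C$ is a modular subcategory of $\mathcal Z(\mathrm{Vec}^\omega_{H_3})$, where $H_3$ is the Heisenberg group of order 27 |
| 41 | $g=3$; or $g=5$ and $\mathcal C$ is a $\mathbb Z_5$-equivariantization of a categorification of $R_{5,H}$, with $H$ of order 81 |
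| 43 | $g=9$ |
| 49 | $g=3$; or $g=5$ and $\mathcal C\simeq\mathcal Z(\mathrm{Vec}^\omega_{\mathbb Z_{11}\rtimes\mathbb Z_5})$ |
| 51, 59, 67 | $g\in\{3,9\}$ |
| 57, 65 | $g\in\{3,5\}$ |
| 73 | $g\in\{3,5\}$; or $g=7$ and $\mathcal C$ is a $\mathbb Z_7$-equivariantization of a categorification of $R_{7,H}$, with $H$ of order 169 |

### Previous results

Odd modular categories are pointed up to rank 11 by Bruillard and Rowell [BR], and in ranks 13 and 15 by Czenky and Plavnik [CP]. Ranks 17 to 73 are the subject of the main theorem of Czenky, Gvozdjak and Plavnik [CGP, Theorem 1.1]. Their proof uses two search algorithms, some twenty tables of candidate dimensions, and a list of possible gradings for each rank.

**One assertion of that theorem is false.** As stated in arXiv:2305.14542, it says that rank 17 forces pointedness. Alekseyev, Bruns, Palcoux and Petrov [ABPP] found the gap, inherited from [CP], and found non-pointed modular data of rank 17. Galindo, Plavnik and Rowell [GPR] constructed the categories. So the first row of our table cannot be removed. Theorem 1, together with the example at the end of Section 5, contains every other assertion of [CGP, Theorem 1.1].

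The odd modular data of rank below 25 were determined in [ABPP]. Dong and Palcoux [DP] then excluded perfect categories of rank 25. Both results rely on computer enumeration.

### What is new

Our proof uses no computer, no lists of candidate dimensions, and no earlier classification by rank. It has two ingredients. The first is new and holds in every rank.

**Theorem 2.** *In a perfect odd modular category of dimension $\Delta>1$, the twists of the non-unit simple objects take at least*
$$1+\sum_{q\mid\Delta,\ q\text{ prime}}(q-1)\ \ge\ 13$$
*distinct values.*

The second is a rank formula $r=p^2f+h$ with $8\mid h$ (Lemma 5), which replaces the lists of gradings.

Theorem 1 recovers the rank 25 result of [DP], and improves on [CGP] in three further ways:

- Categories of rank 61 or 71 are pointed or perfect.
- The hypothesis $7\nmid\dim\mathcal C$ is removed in rank 49.
- The case $g=7$ in rank 73 is described.

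Several ideas come from earlier work. It is well known that Galois symmetry gives $(q-1)/2$ twists for each odd prime $q\mid\Delta$; see [ABPP]. Our contribution is to double this number and to separate the primes. Categories with few twists are studied in [S]. The rank formula is a case of the fixed-point count for crossed extensions [BBCW, Bi], combined with the congruence modulo 8 used in [CP]; we prove it directly. De-equivariantization and the recognition of twisted doubles are also used in [CGP, GPR].

## 2. Standard facts

We may work over $\mathbb C$, and we use the spherical structure with positive dimensions. Let $\mathcal C$ be an odd modular category, with dimensions $d_X$ and twists $\theta_X=\theta_{X^*}$. Let $V$ be its complexified Grothendieck ring, with the simple objects as an orthonormal basis. Put
$$\Delta=\sum_Xd_X^2,\qquad \tau=\sum_Xd_X^2\theta_X,\qquad R=\sum_Xd_XX\in V.$$
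Let $T=\operatorname{diag}(\theta_X)$, and let $N$ be its order. Let $S_{XY}$ be the trace of the double braiding of $X^*$ and $Y$.

**(F1) Parity.** Every $d_X$ is an odd integer, and $\mathbf 1$ is the only self-dual simple object. The integers $N$ and $\Delta$ have the same prime divisors. In particular $N$, the rank and $|G(\mathcal C)|$ are odd. See [EGNO, 8.14.6, 9.6.10] and [NS, §8].

**(F2) Modular data.** The matrix $S/\sqrt\Delta$ is unitary, and
$$S\mathbf 1=R,\qquad SR=\Delta\mathbf 1,\qquad S^4=\Delta^2,\qquad (ST)^3=\tau S^2,\qquad|\tau|^2=\Delta.$$
The characters of the algebra $V$ are $\chi_Y(v)=(Sv)_Y/d_Y$. They satisfy $\chi_Y(X^*)=\overline{\chi_Y(X)}$, and $\chi_{\mathbf 1}$ is the dimension. See [EGNO, §§8.13–8.16].

**(F3) Congruence property** [DLN, Theorem II and §6]. For an integral category, $\tau/\bar\tau$ is a fourth root of unity. It lies in $\mathbb Q(\zeta_N)$, so here it is $\pm1$. Hence $s=S/\tau$ and $t=T$ define a unitary representation of $\mathrm{SL}_2(\mathbb Z)$, as the images of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. This representation is defined over $\mathbb Q(\zeta_N)$ and factors through $\mathrm{SL}_2(\mathbb Z/N)$. The element $\operatorname{diag}(k,k^{-1})$ acts as $\sigma_k(s)s^{-1}$, where $\sigma_k(\zeta_N)=\zeta_N^k$, and this is a signed permutation matrix.

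**(F4) Indicators** [NS, Theorem 7.5]. The Frobenius–Schur indicator $\nu_k(X)$ is the trace of a rotation of order dividing $k$ on $\operatorname{Hom}(\mathbf 1,X^{\otimes k})$, so it lies in $\mathbb Z[\zeta_k]$. It satisfies
$$\nu_k(X)=\frac1\Delta\sum_{Y,Z}N_{YZ}^X\,d_Yd_Z\,(\theta_Y/\theta_Z)^k.$$
On a subcategory $\operatorname{Rep}\Gamma$ it is the classical indicator $|\Gamma|^{-1}\sum_\gamma\operatorname{tr}_X(\gamma^k)$.

**(F5) Burnside's theorem** [ENO, Theorem 1.6, Proposition 4.5(iv)]. A nontrivial fusion category whose dimension is an integer with at most two prime divisors has a nontrivial invertible object.

**(F6) Gradings** [EGNO, §§3.5, 8.21, 8.22]. For $b$ invertible and $X$ simple, the double braiding is a scalar $\beta(b,X)$, and
$$\theta_{bX}=\beta(b,X)\theta_b\theta_X,\qquad\beta(b,b)=\theta_b^2,\qquad\theta_{b^k}=\theta_b^{k^2}.$$
For a subgroup $A\le G(\mathcal C)$, the map $X\mapsto\beta(\cdot,X)$ grades $\mathcal C$ by the dual group $\widehat A$. Each component has dimension $\Delta/|A|$. If $\beta$ is nondegenerate on $A$, then $\mathcal C$ is the Deligne product of the pointed category $\langle A\rangle$ and the trivial component, and both are modular (Müger). In particular, if $b$ has prime order and $\theta_b\ne1$, then $\langle b\rangle$ is a Deligne factor of $\mathcal C$.

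**(F7) De-equivariantization** [DGNO, §4.4], [BN, Corollary 2.13]. Let $a\in G(\mathcal C)$ have prime order $p$ and twist 1, and let $\mathcal C=\bigoplus_{j\in\mathbb Z_p}\mathcal C_j$ be the associated grading. There is a graded fusion category $\mathcal M=\bigoplus_j\mathcal M_j$ with a $\mathbb Z_p$-action such that $\mathcal C=\mathcal M^{\mathbb Z_p}$ and $\mathcal C_j=\mathcal M_j^{\mathbb Z_p}$. The category $\mathcal D=\mathcal M_0$ is modular of dimension $\Delta/p^2$, and the action on it is braided. The forgetful functor $\mathcal C_0\to\mathcal D$ preserves twists. Simple objects correspond as follows:

- Free $\langle a\rangle$-orbits in $\mathcal C_j$ correspond to $\mathbb Z_p$-fixed simple objects of $\mathcal M_j$, of the same dimension.
- Simple objects $X\cong aX$ of $\mathcal C_j$ correspond to free $\mathbb Z_p$-orbits in $\mathcal M_j$, whose members have dimension $d_X/p$.

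**(F8) Twisted doubles** [DGNO, Corollary 2.50, Remark 4.65, Theorem 4.66]. A fusion subcategory of $\mathcal C$ with all twists equal to 1 is $\operatorname{Rep}\Gamma$ for a finite group $\Gamma$. If $|\Gamma|^2=\Delta$, then $\mathcal C\simeq\mathcal Z(\mathrm{Vec}_\Gamma^\omega)$ for some $\omega$.

## 3. Perfect categories have many twists

Let $B\le\mathrm{SL}_2(\mathbb Z/N)$ be the upper triangular subgroup. By (F2),
$$R=\tau\,s\mathbf 1=\bar\tau\,s^{-1}\mathbf 1.$$
Hence $\sigma_k(s)s^{-1}\mathbf 1=\sigma_k(sR)/\bar\tau$ is a multiple of $\mathbf 1$. Also $t\mathbf 1=\mathbf 1$. By (F3), therefore,

$$B\text{ acts on the vector }\mathbf 1\text{ by a character }\varepsilon:B\to\{\pm1\}.\tag{1}$$

We also use the Bruhat decomposition: over any commutative ring, a matrix in $\mathrm{SL}_2$ whose lower left entry is a unit has the form
$$\begin{pmatrix}1&*\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}\begin{pmatrix}*&*\\0&*\end{pmatrix}.\tag{2}$$

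**Lemma 3.** *Let $\mathcal C$ be a perfect odd modular category and $q$ a prime dividing $\Delta$. Then at least $q-1$ nontrivial roots of unity of $q$-power order occur as twists.*

*Proof.* Suppose not. We will construct a nontrivial invertible object.

Write $N=q^mn$ with $q\nmid n$. Then $\mathrm{SL}_2(\mathbb Z/N)=\Lambda\times\Lambda'$, where $\Lambda=\mathrm{SL}_2(\mathbb Z/q^m)$ and $\Lambda'=\mathrm{SL}_2(\mathbb Z/n)$. Factor $s=ww'$ and $t=uu'$ accordingly. The operators $u$ and $u'$ are powers of $t$; they multiply $X$ by the $q$-part and the prime-to-$q$ part of $\theta_X$. We study the unit vector
$$x=w\mathbf 1.$$

*Step 1: the twists occurring in $x$.* Since $u'$ commutes with $w$, it fixes $x$. So $x$ is supported on objects whose twists have $q$-power order. A power of $u$ that fixes $x$ also fixes $w'x=R/\tau$, which has full support, and is therefore trivial. So some twist $\zeta$ of order $q^m$ occurs in $x$.

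Let $\delta=\operatorname{diag}(k,k^{-1})\in\Lambda$. Then $\delta w=w\delta^{-1}$ and $\delta s=s\delta^{-1}$. By (1), the unitary operator $\varepsilon(\delta)\delta$ fixes both $x$ and $R$. Since $\delta u\delta^{-1}=u^{k^2}$, all the twists $\zeta^{k^2}$ occur in $x$.

There are $q^{m-1}(q-1)/2$ of these, so our supposition forces $m=1$. No other nontrivial twist occurs in $x$, since it would bring $(q-1)/2$ more. Thus
$$x=x_0+\sum_{j\in Q}x_j,\qquad tx_j=\zeta^jx_j,$$
where $Q$ is the set of nonzero squares modulo $q$. The operators $\varepsilon(\delta)\delta$ permute the $x_j$ with $j\in Q$ transitively. Hence $\mu=\|x_j\|^2>0$ and the dimension $\chi_{\mathbf 1}(x_j)=\langle x_j,R\rangle$ do not depend on $j\in Q$.

*Step 2: their weights.* Put $c=\langle x,\mathbf 1\rangle$. For $k\not\equiv0\pmod q$, statements (1) and (2) give
$$\langle u^kx,x\rangle=\langle w^{-1}u^kw\mathbf 1,\mathbf 1\rangle=\pm c.$$
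On the other hand, let $\gamma=\sum_{i\bmod q}\zeta^{i^2}$ be the quadratic Gauss sum, so that $|\gamma|^2=q$. Then
$$\langle u^kx,x\rangle=\|x_0\|^2+\mu\sum_{j\in Q}\zeta^{jk}=\|x_0\|^2-\frac\mu2+\Big(\frac kq\Big)\frac{\mu\gamma}2.$$
This takes two distinct values, which must be $c$ and $-c$. Hence $\|x_0\|^2=\mu/2$ and $c=\pm\mu\gamma/2$. From $\|x\|=1$ we get
$$\mu=2/q,\qquad|c|^2=1/q=\|x_0\|^2.$$
Since $c=\langle x_0,\mathbf 1\rangle$, it follows that $x_0=c\mathbf 1$.

Let $\Pi$ be the set of simple objects whose twists have order prime to $q$. Let $\pi$ be the orthogonal projection onto their span, which is the fixed space of $u$. It commutes with $w'$, so
$$\pi R=\tau\,w'\pi x=\tau c\,w'\mathbf 1.\tag{3}$$

*Step 3: $x/c$ is the vector of $q$-th indicators.* Let $\nu=\sum_X\nu_q(X)X$. By (F4), $\nu=(t^qR)(t^{-q}R)/\Delta$ in the ring $V$. Each character takes complex conjugate values on the two factors. Using $R=\bar\tau s^{-1}\mathbf 1$, we get
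$$\chi_Y(\nu)=\frac{|\chi_Y(t^qR)|^2}\Delta=\frac{\Delta}{d_Y^2}\,\big|(st^qs^{-1}\mathbf 1)_Y\big|^2.$$
As $u^q=1$, the element $st^qs^{-1}$ lies in $\Lambda'$. Its lower left entry $-q$ is a unit modulo $n$. By (1) and (2), it sends $\mathbf 1$ to $\pm(u')^kw'\mathbf 1$ for some $k$. The coordinates of this vector have the same absolute values as those of $w'\mathbf 1$. Since $|\tau c|^2=\Delta/q$, equation (3) gives
$$\chi_Y(\nu)=q\ \ (Y\in\Pi),\qquad\chi_Y(\nu)=0\ \ (Y\notin\Pi).$$
In other words $S\nu=q\pi R$. By (3) again,
$$\nu=qc\,s^{-1}w'\mathbf 1=qc\,w^{-1}\mathbf 1=\pm qc\,x,$$
because $w^2\in B$. The coefficient of $\mathbf 1$ in $\nu$ is 1, so $\nu=x/c$.

*Step 4: the invertible object.* By (F4), $\nu_q(X)\in\mathbb Z[\zeta_q]\cap\mathbb Q(\zeta_n)=\mathbb Z$ and $\nu_q(X^*)=\nu_q(X)$. So $x_1/c$, the part of $\nu$ with twist $\zeta$, is an integer vector invariant under duality. Its squared norm is $\mu/|c|^2=2$. By (F1),
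$$x_1/c=\pm(X+X^*)$$
for a simple object $X\ne\mathbf 1$.

The $(q-1)/2$ vectors $x_j/c$ with $j\in Q$ have equal dimensions, which sum to $\chi_{\mathbf 1}(\nu)-1=q-1$. So each has dimension 2, and $d_X=1$. This contradicts perfectness. ∎

*Proof of Theorem 2.* By (F5), $\Delta$ has at least three prime divisors. Lemma 3 gives $\sum_{q\mid\Delta}(q-1)\ge2+4+6$ distinct nontrivial twists of prime-power order. We need one more value. If some non-unit simple object has twist 1, we are done.

Otherwise the only $t$-fixed vectors are the multiples of $\mathbf 1$. Let $W$ be the subrepresentation generated by $\mathbf 1$. The orthogonal projection of $\mathbf 1$ onto a nonzero subrepresentation of $W$ is nonzero and $t$-fixed. So that subrepresentation contains $\mathbf 1$, and $W$ is irreducible.

Therefore $W=\bigotimes_{q\mid N}W_q$, a tensor product of representations of the prime-power factors of $\mathrm{SL}_2(\mathbb Z/N)$. Since $R\in W$ has full support, the $q$-part of $t$ acts nontrivially on each $W_q$. Choose a nontrivial eigenvalue for each $q$ and multiply them. The result is an eigenvalue of $t$, hence a twist, whose order is not a prime power. ∎

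**Corollary 4.** *A group of odd order acting by braided autoequivalences on a nontrivial perfect odd modular category has at least 27 orbits on simple objects. In particular, the rank is at least 27.*

*Proof.* Twists are constant on orbits. An orbit has odd size, so if it is stable under duality it contains a self-dual object and equals $\{\mathbf 1\}$. The other orbits thus come in dual pairs with equal twists. By Theorem 2 there are at least 13 pairs. ∎

## 4. Two counting lemmas

**Lemma 5.** *In the situation of (F7), suppose that $\mathbb Z_p$ has $f$ fixed points and $h$ free orbits on the simple objects of $\mathcal D$.*

1. *For $j\ne0$, the simple objects of $\mathcal C_j$ form $f$ free $\langle a\rangle$-orbits.*
2. *We have $\operatorname{rank}\mathcal C=p^2f+h$, $\operatorname{rank}\mathcal D=f+ph$, and $8\mid h$. In particular $f\equiv\operatorname{rank}\mathcal C\pmod 8$.*
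3. *If $h>0$, then $G(\mathcal C)\subset\mathcal C_0$ and $|G(\mathcal C)|=p\,|G(\mathcal D)^{\mathbb Z_p}|\le pf$.*

*Proof.* Let $r_j$ be the number of simple objects of $\mathcal C_j$. By (F7), $r_0=pf+h$. For $j\ne0$, tensoring with $a$ changes twists in $\mathcal C_j$ by (F6), so it fixes no simple object there. Multiplication by $a$ on $V$ therefore has trace $h$. Its eigenvalues are $\chi_X(a)=\beta(a,X)^{-1}$, so
$$h=\sum_{j\in\mathbb Z_p}r_j\zeta_p^{-j}.$$
The minimal polynomial of $\zeta_p$ forces $r_1=\dots=r_{p-1}=r_0-h=pf$. This gives part 1 and the rank formulas.

The components have equal dimension, and odd squares are 1 modulo 8. So $r_0\equiv r_1\pmod8$, that is, $8\mid h$.

Tensoring with an invertible object of $\mathcal C_j$ shows that $r_j=r_0$. If $h>0$, this forces $j=0$. Part 3 now follows from (F7). ∎

**Lemma 6.** *Let $p\in\{3,5,7\}$. Let $\mathbb Z_p$ act by braided autoequivalences on an odd modular category $\mathcal D$. Suppose that $\mathbf 1$ is the only fixed simple object, and that the number $h$ of free orbits is at most $\min(24,4p+4)$. Then $\mathcal D$ is pointed.*

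*Proof.* We use induction on $h$, the case $h=0$ being trivial. For $h>0$, Corollary 4 shows that $G(\mathcal D)\neq1$. Let $A$ be a minimal nontrivial invariant subgroup. It is an elementary abelian $q$-group for an odd prime $q$, and $|A|\equiv1\pmod{2p}$. By minimality, $\beta$ is either nondegenerate or trivial on $A$.

In the first case $\langle A\rangle$ is a Deligne factor. The complementary factor is invariant, and it is pointed by induction.

In the second case, grade $\mathcal D$ by $\widehat A$. The trivial component contains $A$. If $Y$ lies in a component $\psi\ne1$, so do the objects $bY$ for $b\in A$, and their twists $\psi(b)\theta_Y$ take $q$ values. So the rank $n=1+ph$ satisfies
$$n\ge|A|+q(|A|-1)\ge4|A|-3.\tag{4}$$
For $p=3,5,7$ we have $n\le49,121,169$, hence $|A|\le13,31,43$ respectively. The prime powers congruent to 1 modulo $2p$ in these ranges are $7,13$; $11,31$; and $29,43$. All are prime, so $|A|=q\ge2p+1$. Now (4) gives
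$$n\ge q^2\ge(2p+1)^2\ge1+ph=n.$$
Equality shows that the trivial component is $\langle A\rangle$. Hence $\dim\mathcal D=q^2=n$, and $\mathcal D$ is pointed. ∎

## 5. Proof of Theorem 1

The perfect case is Corollary 4. Assume from now on that $\mathcal C$ is neither pointed nor perfect, and that $r\le73$.

### 5.1. The possible ranks

Some invertible object $a$ of prime order $p$ has twist 1. Otherwise, repeated use of (F6) would write $\mathcal C$ as the product of a nontrivial pointed category and a nontrivial perfect one. This would give $r\ge3\cdot27$.

Take $\mathcal D,f,h$ as in Lemma 5, so that $r=p^2f+h\ge9f$. Since $f$ is odd, $f\le7$. Thus **$f$ is the remainder of $r$ modulo 8**.

We have also just shown that every non-pointed odd modular category has rank at least 9. If $h=0$, then $\mathcal D$ has rank $f\le7$ and so is pointed. Then $\Delta=p^2f=r$ and $\mathcal C$ is pointed, a contradiction. Hence $h\ge8$, and the possibilities are:

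| $f$ | $p$ | $r$ |
|---|---|---|
| 1 | 3, 5 or 7 | 17, 25, 33, 41, 49, 57, 65, 73 |
| 3 | 3 | 35, 43, 51, 59, 67 |
| 5 | 3 | 53, 61, 69 |
| 7 | 3 | 71 |

In particular, odd modular categories of rank 27, 29 or 31 are pointed or perfect.

### 5.2. The case $f=1$

Here $g=p$ by Lemma 5. If $r>(p+2)^2$, then either $p=3$ and $r\ge33$, or $p=5$ and $r\ge57$. In these cases there is nothing more to prove.

Otherwise $h\le\min(24,4p+4)$, and $\mathcal D$ is pointed by Lemma 6. Put $H=G(\mathcal D)$. By Lemma 5 and (F7), each $\mathcal M_j$ with $j\ne0$ has a single simple object $M_j$, of odd integer dimension $e$. Components of a grading have equal dimension, so
$$e^2=|H|=1+ph.$$
The grading and Frobenius reciprocity force the fusion rules of $\mathcal M$ to be those of $R_{p,H}$. Recall that $\mathcal C=\mathcal M^{\mathbb Z_p}$.

Now $e\equiv\pm1\pmod{2p}$ and $1<e\le2p+1$, so $e=2p\pm1$. As $r\le73$, the triple $(p,e,r)$ is one of
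$$(3,5,17),\quad(3,7,25),\quad(5,9,41),\quad(5,11,49),\quad(7,13,73).$$
This proves the assertions for ranks 41 and 73. The dimensions in rank 17 are given by (F7).

In ranks 25 and 49, $e$ is a prime congruent to 1 modulo $p$. So a generator of $\mathbb Z_p$ has an eigenvector $b$ in the $e$-torsion of $H$. Its eigenvalue $\lambda\in\mathbb F_e^\times$ has order $p$, since $b$ is not fixed. From $\theta_b=\theta_{b^\lambda}=\theta_b^{\lambda^2}$ and $\theta_b^e=1$ we get $\theta_b=1$.

Thus $\langle b\rangle^{\mathbb Z_p}\subset\mathcal C_0$ has trivial twists and dimension $pe=\sqrt\Delta$. By (F8) it is $\operatorname{Rep}\Gamma$ with $|\Gamma|=pe$, and $\mathcal C\simeq\mathcal Z(\mathrm{Vec}_\Gamma^\omega)$. Since $g=p$, the group $\Gamma$ is nonabelian. Hence $\Gamma=\mathbb Z_e\rtimes\mathbb Z_p$.

### 5.3. The cases $f=5$ and $f=7$

For $r=53,71,61$, the category $\mathcal D$ has rank $29,31,53$ respectively, with $f+h=13,15,21$ orbits. It is not perfect, by Corollary 4. It is not pointed either: its $f$ fixed objects would form a subgroup, and $f$ does not divide the rank. So §5.1 excludes $r=53$ and $r=71$, and the exclusion of 53 then excludes $r=61$.

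Let $r=69$. The 15 simple objects of $\mathcal C_1$ are divided among $g/3$ components of the $\widehat{G(\mathcal C)}$-grading. As $G(\mathcal C)\subset\mathcal C_0$, the object $a$ has trivial degree in this grading. So each of these components is a union of free $\langle a\rangle$-orbits.

Their ranks are therefore multiples of 3. They are also congruent modulo 8, since the dimensions agree. Being at most 15, the ranks are equal, so $g/3$ divides 5.

If $g=15$, take $b\in G(\mathcal C)$ of order 5. If $\theta_b\neq1$, then (F6) gives $5\mid69$. If $\theta_b=1$, then Lemma 5 gives $69\ge25\cdot5$. Both are false, so $g=3$.

### 5.4. The case $f=3$

Lemma 5 gives $g\in\{3,9\}$, which settles ranks 51, 59 and 67.

**Rank 43.** Here $\mathcal D$ has rank 51 and 19 orbits, so it is not perfect. If it is pointed, then $|G(\mathcal D)|=51$. If not, §5.1 shows that it has an invertible object of order 3. Either way 3 divides $|G(\mathcal D)|$, and hence also $|G(\mathcal D)^{\mathbb Z_3}|$. So $g=9$.

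**Rank 35.** Here $\mathcal D$ has rank 27 and 11 orbits, so it is pointed by Corollary 4 and §5.1. Thus $\Delta=243$, and $G=G(\mathcal C)$ has order 9. Since $243=9+26\cdot9$, the other 26 simple objects all have dimension 3. It remains to embed $\mathcal C$ in a twisted double of $H_3$.

Grade $\mathcal C$ by $\widehat G$. Each component has dimension 27, so the number of invertible objects in it is a multiple of 9. The trivial component therefore consists of $G$ and a pair $X,X^*$, and every other component has three simple objects. In particular $\beta$ and $\theta$ are trivial on $G$.

In a component $\psi\ne1$ we have $\theta_{bY}=\psi(b)\theta_Y$. So its three twists are $\theta_Y,\ \zeta_3\theta_Y,\ \zeta_3^2\theta_Y$, and it contributes 0 to $\tau$. Hence $|9+18\theta_X|^2=243$, which says that $\theta_X$ is a primitive cube root of unity. Consequently

$$\theta^3\text{ is constant on each component.}\tag{5}$$

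The group $G$ has odd order, so it fixes $X$ and $X^*$. Thus $XX^*=\sum_{b\in G}b$. By Frobenius reciprocity, $X^2$ contains neither $X$ nor an invertible object, so $X^2=3X^*$.

Let $\mathcal P$ be the pointed modular category on $\{1,z,z^2\}$ with $\theta_z=\theta_{z^2}=\theta_X^{-1}$. The objects
$$b\boxtimes1\ \ (b\in G),\qquad X\boxtimes z,\qquad X^*\boxtimes z^2$$
span a fusion subcategory of $\mathcal C\boxtimes\mathcal P$ with trivial twists and dimension $27=\sqrt{243\cdot3}$. By (F8) it is $\operatorname{Rep}\Gamma$ for a nonabelian group $\Gamma$ of order 27, and $\mathcal C\boxtimes\mathcal P\simeq\mathcal Z(\mathrm{Vec}_\Gamma^\omega)$.

Extend the grading to $\mathcal C\boxtimes\mathcal P$ by placing $\mathcal P$ in trivial degree. Then (5) still holds, and every simple $W\in\operatorname{Rep}\Gamma$ has trivial degree. If $N_{YZ}^W\ne0$, then $Y$ and $Z^*$ lie in the same component, so $(\theta_Y/\theta_Z)^3=1$.

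By (F4), therefore, $\nu_3(W)=d_W$. The classical formula now shows that every cube in $\Gamma$ acts trivially on every irreducible representation. So $\Gamma$ has exponent 3, and $\Gamma=H_3$. This completes the proof of Theorem 1. ∎

### 5.5. Two examples

*Rank 17 occurs.* Take the pointed modular category on $\mathbb F_{25}$ defined by the norm form, and let $\mathbb Z_3$ act through multiplication by cube roots of unity. Gauging this action gives a non-pointed modular category [GPR, §§3–4]. It has $(p,f,h)=(3,1,8)$, rank 17 and dimension 225.

*Rank 65 occurs with $g=3$,* as [CGP, Theorem 1.1] also asserts. The simple objects of $\mathcal Z(\mathrm{Vec}^\omega_{\mathbb Z_{13}\rtimes\mathbb Z_3})$ are indexed by a conjugacy class and an irreducible projective representation of its centralizer. The identity class gives 7 objects, of which 3 are invertible. The other classes are noncentral, so they give no invertible objects. Four have centralizer $\mathbb Z_{13}$ and two have centralizer $\mathbb Z_3$. Projective representations of cyclic groups are linearizable, so the rank is $7+4\cdot13+2\cdot3=65$.

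## References

[ABPP] M. A. Alekseyev, W. Bruns, S. Palcoux, F. V. Petrov, *Classification of integral modular data up to rank 13*, J. Math. Phys. 67 (2026), 081701; arXiv:2302.01613.

[BBCW] M. Barkeshli, P. Bonderson, M. Cheng, Z. Wang, *Symmetry fractionalization, defects, and gauging of topological phases*, Phys. Rev. B 100 (2019), 115147.

[Bi] M. Bischoff, *The rank of G-crossed braided extensions of modular tensor categories*, arXiv:1807.06131.

[BN] S. Burciu, S. Natale, *Fusion rules of equivariantizations of fusion categories*, J. Math. Phys. 54 (2013), 013511.

[BR] P. Bruillard, E. C. Rowell, *Modular categories, integrality and Egyptian fractions*, Proc. Amer. Math. Soc. 140 (2012), 1141–1150.

[CGP] A. Czenky, W. Gvozdjak, J. Plavnik, *Classification of low-rank odd-dimensional modular categories*, J. Algebra 655 (2024), 223–293; arXiv:2305.14542.

[CP] A. Czenky, J. Plavnik, *On odd-dimensional modular tensor categories*, Algebra Number Theory 16 (2022), 1919–1939.

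[DGNO] V. Drinfeld, S. Gelaki, D. Nikshych, V. Ostrik, *On braided fusion categories I*, Selecta Math. 16 (2010), 1–119.

[DLN] C. Dong, X. Lin, S.-H. Ng, *Congruence property in conformal field theory*, Algebra Number Theory 9 (2015), 2121–2166.

[DP] J. Dong, S. Palcoux, *A new criterion for integral modular categorification*, arXiv:2510.10311.

[EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, Amer. Math. Soc., 2015.

[ENO] P. Etingof, D. Nikshych, V. Ostrik, *Weakly group-theoretical and solvable fusion categories*, Adv. Math. 226 (2011), 176–205.

[GPR] C. Galindo, J. Plavnik, E. C. Rowell, *Integral non-group-theoretical modular categories of dimension $p^2q^2$*, Bull. Belg. Math. Soc. Simon Stevin 31 (2024), 516–525.

[JL] D. Jordan, E. Larson, *On the classification of certain fusion categories*, J. Noncommut. Geom. 3 (2009), 481–499.

[NS] S.-H. Ng, P. Schauenburg, *Frobenius–Schur indicators and exponents of spherical categories*, Adv. Math. 211 (2007), 34–71.

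[S] A. Schopieray, *Modular fusion categories with few twists*, arXiv:2509.02501.
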